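\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\M}{{\rm M}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dd}{\partial}
\newcommand{\Li}{L_{\infty,\omega}}
\newcommand{\pf}{\par\medskip{\bf Proof. }}

\title[Slices of analytic Zariski structures]{Slices of analytic Zariski structures and a short proof of categoricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zilber's theorem that an irreducible one-dimensional analytic Zariski structure is a quasiminimal pregeometry structure, that its infinitary types over countable submodels are determined by existential formulas, and that the associated abstract elementary class is uncountably categorical. The argument rests on the density of the countable core. Three of the original axioms, among them the fibre condition, are not needed.
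\end{abstract}
\maketitle

Analytic Zariski structures, due to Peatfield and Zilber \cite{PZ} and developed in \cite[Ch.~6]{Zb}, are a non-Noetherian version of the Zariski geometries of \cite{HZ}. They are meant to cover both complex analytic objects, such as universal covers of abelian varieties \cite{G}, and structures produced by Hrushovski's construction \cite{H}.

Let $\M$ be such a structure, irreducible and of dimension one, in a countable language which names a core substructure. Zilber \cite{Z}, continuing \cite[Ch.~6]{Zb}, attached to $\M$ a predimension $\delta$, a dimension $\dd$ and a closure operator $\cl$, and proved the following.

\medskip

(1) {\em $(\M,\cl)$ is a quasiminimal pregeometry structure.}

(2) {\em The $\Li$-type of a tuple over a countable submodel is determined by the first-order existential formulas in it.}

(3) {\em The abstract elementary class generated by $\M$ is excellent and has a unique member, up to isomorphism, in each uncountable cardinality.}

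\medskip

The purpose of this paper is to prove these statements more simply. The proof in \cite{Z} goes through the formula $\dim P=\max_{a\in P}\dd(a)$ for projective sets $P$ (Proposition 2.6 there). That formula is obtained in four steps, by induction on dimension and on analytic rank, keeping track of generic fibres throughout. Further computations with fibres then show that $\cl$ is countable and invariant (Lemmas 2.13 and 2.14 there).

We replace all of this by one observation. The core is dense in $M$, even for the topology with arbitrary parameters. So every nonempty locally closed set can be cut down to a nonempty countable one by giving some coordinates values in the core. A locus which computes $\dd(a)$ cannot be cut down any further, and therefore its fibre over $a$ is already countable (Proposition~\ref{key}). This gives at once the countability of $\cl$ and the hypothesis of the weak properness axiom. No induction on dimension is left, and the axioms (FC), (INT) and (CMP) of \cite{Z} are not used. We also prove homogeneity directly in the form required by \cite{B}, for two possibly different submodels; the argument in \cite{Z} is written for one submodel, added to the language.

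Several ingredients are borrowed. The functions $\delta$, $\dd$, $\cl$ and the two cases of the back-and-forth argument are Zilber's, after Hrushovski. Cutting with core points appears in Claim 3 of \cite[2.6]{Z}, where it is done for a generic family of fibres; the new point is that density lets one cut any single fibre. Our proof of density is the familiar argument with heirs. In Lemma~\ref{base} we single out an irreducible component by one of its points, a classical device which Gavrilovich \cite{G} uses for covers. As in \cite{Z}, the results quoted without proof are Karp's theorem \cite{K} and, for the passage from (1) to (3) only, the main theorem of \cite{B}.

\section{Analytic Zariski structures}

Let $\M=(M,L)$ be a structure whose language consists of relations and constants. Tuples are finite, and ``countable'' includes finite. The letter $\varphi$ always stands for a positive quantifier-free $L$-formula.

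The {\bf closed} subsets of $M^n$ are the intersections of sets $\varphi(M,p)$, where $p$ is a tuple from $M$. The complements of the sets $\varphi(M,p)$ are the {\bf basic open} sets. A closed set is {\bf $L$-closed} if no parameters are needed. A {\bf locally closed} set is the intersection of a closed and an open set. A nonempty set is {\bf irreducible} if it is not the union of two proper relatively closed subsets.

A projection is a map $x\mapsto(x_{i_1},\dots,x_{i_m})$ with distinct indices, and a {\bf projective} set is a finite union of projections of locally closed sets. We write $S(a,M)=\{b: ab\in S\}$ for the fibre of $S$ over $a$, and regard $M^0$ as a point. Points and fibres of closed sets are closed.

\subsection{Axioms}\label{ax}
Each nonempty projective set $P$ is given a dimension $\dim P\in\mathbb N$. Call a locally closed set {\bf analytic} if each of its points has a relatively open neighbourhood which is a finite union of irreducible relatively closed subsets. From the definition of an analytic Zariski structure \cite[\S1]{Z} we keep the following axioms, for sets with arbitrary parameters.

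\begin{itemize}
\item[(DP)] $\dim P=0$ exactly when $P$ is countable.
\item[(CU)] If a projective set $P$ is the union of countably many projective sets $P_i$, then $\dim P=\max_i\dim P_i$. In particular $\dim$ is monotone.
\item[(SI)] A proper relatively closed subset of an irreducible locally closed set has smaller dimension.
\item[(AF)] If $S$ is irreducible and locally closed, then
$$\dim S=\dim\pr S+\min_{a\in\pr S}\dim(S\cap\pr^{-1}(a)).$$
\item[(WP)] If $S$ and $F$ are locally closed, $S$ is irreducible, $\pr F\subseteq S$ and $\dim\pr F=\dim S$, then $\pr F$ contains a nonempty open subset of $S$.
\item[(AS)] Each locally closed $S$ has a chain $S=S_0\supsetneq\dots\supsetneq S_r=\emptyset$ of relatively closed subsets with all $S_i\setminus S_{i+1}$ analytic.
\item[(CC)] An analytic set is a countable union of irreducible relatively closed subsets.
\end{itemize}

Throughout, $\M$ satisfies these axioms, $M$ is irreducible and $\dim M=1$. By (DP), $M$ is uncountable.

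\subsection{Lemma}\label{top}
{\em
\begin{itemize}
\item[(i)] A nonempty locally closed set has an irreducible relatively open subset.
\item[(ii)] A closed set is a countable union of irreducible closed sets, and has only countably many isolated points.
\item[(iii)] If a projection has a nonempty countable fibre on an irreducible locally closed set $S$, then $\dim\pr S=\dim S$.
\item[(iv)] If $S$ is closed and irreducible, so is $S\times M$, and $\dim(S\times M)=\dim S+1$.
\end{itemize}}

\pf (i) By (AS), some nonempty relatively open subset is a finite union of irreducible relatively closed sets. Make the union irredundant and remove all its members but one.

(ii) Apply (AS) and (CC) and take closures. An irreducible subset containing an isolated point consists of that point alone.

(iii) This is (AF) together with (DP).

(iv) Each $\{s\}\times M$ is irreducible, and has dimension $1$ by (iii). If closed sets $Z_1,Z_2$ cover $S\times M$, then the closed sets $\{s:\{s\}\times M\subseteq Z_i\}$ cover $S$, so one of them contains $S$. Thus $S\times M$ is irreducible, and (AF) gives its dimension. \qed

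\section{Model theory in dimension one}

\subsection{Definition}\label{core}
The {\bf locus} $\loc(a)$ of a tuple $a$ is the least $L$-closed set containing $a$. Let $M_0$ be the set of elements named in $L$. We call $M_0$ a {\bf core} if $L$ is countable, $\M_0\preccurlyeq\M$, and every locus is irreducible and defined by a quantifier-free $L$-formula.

\medskip

This holds under the standing hypothesis of \cite[2.1, 2.2]{Z}, where the irreducible components of $L$-closed sets are taken to be $L$-closed relations of the language (see also \ref{strict} below). Indeed, $\loc(a)$ must then coincide with its component through $a$. For completeness we show that a core can always be provided.

\subsection{Lemma}\label{LS}
{\em If $L$ is countable, then $\M$ acquires a core after we name a suitable countable set $M_0$ and countably many $L(M_0)$-closed sets.}

\pf Naming points and closed sets does not change the topology. Repeat the following step $\omega$ times. Write each set defined by a positive quantifier-free formula of the current language as a countable union of irreducible closed sets, and name these; then name the points of a countable elementary substructure. The resulting language $L'$ is countable, and its constants form an elementary substructure $\M_0$ by the Tarski--Vaught test.

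Given $a$, take an irreducible $S\ni a$ of least dimension among those defined by positive quantifier-free $L'$-formulas. If another such formula defines a set $Z\ni a$ with $S\not\subseteq Z$, then $a$ lies in a named irreducible subset of $S\cap Z$, of smaller dimension by (SI). This is impossible, so $S$ is the $L'$-locus of $a$.

Finally, let $P$ be a newly named set with $a\notin P$. Then $P\subseteq\varphi(M,p)\not\supseteq S$ for some $\varphi$ in $L$ and some $p$. By elementarity we can take $p$ in $M_0$, and then $a\notin\varphi(M,p)$. So $P$ is $L(M_0)$-closed. \qed

\subsection{Assumption}
From now on $M_0$ is a core. In particular there are only countably many loci.

\medskip

A {\bf slice} of $F\subseteq M^n$ is a set $F\cap\Lambda$, where $\Lambda$ is defined by a possibly empty system of equations $x_i=m_i$ with $m_i\in M_0$. Note that $\Lambda$ is $L$-closed.

\subsection{Lemma}\label{slice}
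{\em The core is dense in $M$. Every nonempty locally closed set $F$, over any parameters, has a nonempty countable slice.}

\pf Suppose $\varphi(M,p)\ne M$. The $L$-definable set
$$\{(y,x):\ x\in\loc(p),\ \neg\varphi(y,x)\}$$
is nonempty, so it has a point $(m,q)$ with entries in $M_0$. The $L$-closed set $\varphi(m,M)$ omits $q\in\loc(p)$, so it omits $p$. Thus $m\notin\varphi(M,p)$, which proves density.

Take a point of $F$ with as many entries in $M_0$ as possible, and let $\Lambda$ fix those entries. If $F\cap\Lambda$ were uncountable, its projection to one of the other coordinates would be uncountable, hence of dimension $1$. By (WP) and density this projection would meet $M_0$, giving a point of $F$ with more entries in $M_0$. \qed

\subsection{Definition}
The {\bf predimension}, {\bf dimension} and {\bf closure} of a tuple $a$ are
$$\delta(a)=\dim\loc(a),\qquad \dd(a)=\min_b\delta(ab),\qquad \cl(a)=\{y\in M:\dd(ay)=\dd(a)\},$$
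where $b$ ranges over all tuples. By \ref{top}(iii) they depend only on the set of entries of $a$. For $A\subseteq M$, let $\cl(A)$ be the union of the closures of the tuples from $A$. A {\bf submodel} is a set $H$ with $\cl(H)=H$.

These are the notions of \cite{Z}, where $\delta(a)$ is the least dimension of an $L$-constructible analytic set containing $a$. Indeed, $\loc(a)$ is such a set. Any other contains a nonempty open subset of $\loc(a)$, which has full dimension by (SI) and (CU).

\medskip

A {\bf witness} for $a$ is an irreducible $L$-closed set $R$ with $R(a,M)\ne\emptyset$ and $\dim R=\dd(a)$. We allow $a$ to occupy any specified coordinates of $R$. Every $a$ has a witness, namely $\loc(ab)$ with $\delta(ab)$ minimal.

Let $R$ be a witness for $a$. For {\em every} $b\in R(a,M)$ we have
$$\dd(a)\le\dd(ab)\le\delta(ab)\le\dim R=\dd(a),$$
so by (SI)
\begin{equation}\label{w1}\tag{W1}
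\loc(ab)=R,\quad R\text{ is a witness for }ab,\quad\text{and $b$ lies in }\cl(a).
\end{equation}
Since $aby\in R\times M$ for all $y\in M$, Lemma~\ref{top}(iv) gives
\begin{equation}\label{w2}\tag{W2}
\dd(ay)\le\dd(a)+1,\quad\text{and $R\times M$ is a witness for $ay$ if }y\notin\cl(a).
\end{equation}

\subsection{Proposition}\label{key}
{\em If $R$ is a witness for $a$, then $R(a,M)$ is countable. The set $\cl(a)$ consists of the entries of the tuples in these fibres, and is countable.}

\pf Take $b$ in a countable slice $R(a,M)\cap\Lambda$. By \eqref{w1}, $R=\loc(ab)\subseteq M^{|a|}\times\Lambda$. So the slice is the whole fibre.

If $y\in\cl(a)$, then a witness for $ay$ is a witness for $a$. Together with \eqref{w1} this gives the description of $\cl(a)$. Witnesses are loci, so there are only countably many. \qed

\medskip

Write $a\equiv a'$ if $a$ and $a'$ have the same $\Li$-type in $\M$. A {\bf back-and-forth system} is a family of pairs of tuples with equal quantifier-free types, in which each pair can be lengthened so as to include any given element on either side. Karp's theorem \cite{K} says that $\equiv$ is the largest such system.

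\subsection{Proposition}\label{bf}
{\em For $a,a'\in M^n$ the following are equivalent:
\begin{itemize}
\item[(a)] $a$ and $a'$ satisfy the same first-order existential formulas;
\item[(b)] $a$ and $a'$ have a common witness;
\item[(c)] $a\equiv a'$.
\end{itemize}}

\pf Clearly (c) implies (a). Under (a), the two tuples lie in the projections of the same loci, and such a locus of least dimension is a common witness.

To deduce (c) from (b), let $I$ consist of the pairs $(a,a')$ such that $a$ and $a'$ have the same locus $S$ and $\dim S=\dd(a)=\dd(a')$. By \eqref{w1}, any pair with a common witness can be lengthened to a pair in $I$. So it is enough to show that $I$ is a back-and-forth system. Tuples with the same locus have the same quantifier-free type, and $I$ is symmetric. Let $(a,a')\in I$, with locus $S$, and let $y\in M$.

If $y\notin\cl(a)$, choose any $y'$ outside the countable set $\cl(a')$. By \eqref{w2} and \eqref{w1}, $(ay,a'y')\in I$.

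If $y\in\cl(a)$, choose $b$ so that $R=\loc(ayb)$ has dimension $\dd(ay)=\dim S$. Then $R$ is a witness for $a$, and $\pr R\subseteq S$ because $\pr^{-1}S$ is $L$-closed. By \ref{key} and \ref{top}(iii), $\dim\pr R=\dim S$. So (WP) gives $\varphi$ and $p$ with
$$\emptyset\ne S\setminus\varphi(M,p)\subseteq\pr R.$$
This is a first-order condition on $p$, so we may take $p$ in $M_0$. As $\loc(a')=S$, we get $a'\notin\varphi(M,p)$, and hence $a'y'b'\in R$ for some $y'b'$. Thus $R$ is also a witness for $a'$, and $(ayb,a'y'b')\in I$ by \eqref{w1}. \qed

\subsection{Corollary}\label{preg}
{\em
\begin{itemize}
\item[(i)] If $a\equiv a'$, $y\notin\cl(a)$ and $y'\notin\cl(a')$, then $ay\equiv a'y'$.
\item[(ii)] $\cl(a)$ is the union of the countable subsets of $M$ which are $\Li$-definable over $a$.
\item[(iii)] $\cl$ is a pregeometry with rank function $\dd$.
\end{itemize}}

\pf (i) If $R$ is a common witness for $a$ and $a'$, then $R\times M$ is one for $ay$ and $a'y'$.

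(ii) By \ref{key}, $\cl(a)$ is a union of such sets. By (i), a set definable over $a$ which meets $M\setminus\cl(a)$ contains all of it, and is therefore uncountable.

(iii) By (ii), $\cl$ is monotone and $A\subseteq\cl(A)$. Let $z\in\cl(ay)$. If $y\in\cl(a)$, then $\dd(az)\le\dd(ayz)=\dd(a)$, so $z\in\cl(a)$; iterating gives idempotence. If $z\notin\cl(a)$, then $\dd(azy)=\dd(ay)\le\dd(a)+1=\dd(az)$, so $y\in\cl(az)$; this is exchange. Finally $\dd(\emptyset)=0$, and adding $y$ to $a$ raises $\dd$ by $0$ or $1$ according as $y\in\cl(a)$ or not. \qed

\medskip

It remains to pass from finite tuples to submodels. Fix a tuple $c$. For a tuple $h$, let $Z_h$ be the topological closure of $\{c_1: hc_1\equiv hc\}$. The next lemma takes the place of Noetherianity.

\subsection{Lemma}\label{base}
{\em Every submodel $H$ contains a tuple $k$ such that $Z_g=Z_k$ for all tuples $g$ from $H$ which include $k$.}

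\pf Choose $h$ from $H$ so that $Z=Z_h$ has least dimension. In $\Li$ one can quantify over basic open sets, by writing $\bigvee_\varphi\exists p$. Hence $Z$ is $\Li$-definable over $h$, and so is the relation
$$E(x,y):\quad x\text{ and }y\text{ lie in a common irreducible open subset of }Z.$$
(Basic open sets suffice here, as they are closed under finite unions. Irreducibility of a set says that if it meets two basic open sets, then it meets their intersection.)

By \ref{top}(i), $Z$ has an irreducible open subset. This contains some $c_1$ with $hc_1\equiv hc$. So $E(c_1,c_1)$ holds, hence $E(c,c)$, and $c$ lies in an irreducible open $U\subseteq Z$.

We claim that $U$ has a point in $H$. Take a nonempty countable slice $U\cap\Lambda$. It has an irreducible open subset, which is a singleton $\{e\}$ by (DP) and (SI). So $e$ is an isolated point of $Z\cap\Lambda$. The set of these isolated points is $\Li$-definable over $h$, and is countable by \ref{top}(ii). By \ref{preg}(ii), the entries of $e$ lie in $\cl(h)\subseteq H$.

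Put $k=he$ and let $g$ from $H$ include $k$. If $gc_1\equiv gc$, then $E(c_1,e)$ holds. So $c_1$ lies in an irreducible set which meets $U$, and hence in the closure $\overline U$. Thus $Z_g\subseteq\overline U\subseteq Z$. By the choice of $h$ the three dimensions agree, and (SI) gives $Z_g=\overline U$. \qed

\subsection{Proposition}\label{ext}
{\em Let $H$ be a countable submodel or empty, and let $h\mapsto h'$ be a map from $H$ onto a set $H'\subseteq M$. Let $b,b'$ be tuples with $hb\equiv h'b'$ for all tuples $h$ from $H$. Then for every $z\in M$ there is $z'\in M$ with $hbz\equiv h'b'z'$ for all such $h$.}

\pf For empty $H$ this is Karp's theorem. If $z\notin\cl(Hb)$, any $z'$ outside the countable set $\cl(H'b')$ will do, by \ref{preg}(i).

So let $H$ be a submodel and $z\in\cl(Hb)$. Let $u$ be a subtuple of $b$ which is a basis of $b$ over $H$, and choose $h$ from $H$ so that $bz$ lies in $\cl(hu)$. Lengthen $z$ to a tuple $w$ with $\delta(hbw)=\dd(hbz)=\dd(hu)$. Then $R=\loc(hbw)$ is a witness for $hu$, so its fibre over $hu$ is countable.

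Apply \ref{base} to $c=bw$, enlarging $k$ to include $h$, and choose $w'$ with $kbw\equiv k'b'w'$. We show that $gbw\equiv g'b'w'$ for every $g$ from $H$; the first entry of $w'$ is then the required $z'$. We may assume that $g$ includes $k$. By \eqref{w1} we may also lengthen $g$ inside $H$ so that $\delta(g)=\dd(g)$.

Let $T=\loc(gbw)$. On the coordinates of $hbw$ it projects into $R$, so its fibre over $gu$ is countable. On the coordinates of $gu$ it projects into $\loc(g)\times M^{|u|}$. By \ref{top}(iii),(iv) and the independence of $u$ over $H$,
$$\dim T\le\delta(g)+|u|=\dd(gu).$$
So $T$ is a witness for $gu$.

Since $gb\equiv g'b'$, there is $w_1$ with $gbw_1\equiv g'b'w'$. Then $kbw_1\equiv kbw$, so
$$bw_1\in Z_k=Z_g\subseteq T(g,M).$$
By \eqref{w1}, $T$ is a common witness for $gbw$ and $gbw_1$. Hence $gbw\equiv gbw_1\equiv g'b'w'$. \qed

\subsection{Theorem}\label{types}
{\em Let $G$ be a countable submodel or empty.
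\begin{itemize}
\item[(i)] Tuples which satisfy the same first-order existential formulas over $G$ have the same $\Li$-type over $G$.
\item[(ii)] All $n$-tuples which are $\cl$-independent over $G$ have the same $\Li$-type over $G$.
\item[(iii)] $\M$ realises only countably many $\Li$-types over $G$.
\end{itemize}}

\pf (i) By \ref{bf}, the pairs in question are the $(b,b')$ with $gb\equiv gb'$ for all $g$ from $G$. By \ref{ext} they form a back-and-forth system for $L(G)$.

(ii) Apply \ref{preg}(i) $n$ times over each tuple from $G$, and then (i).

(iii) Fix a countably infinite set $B$ independent over $G$; it exists because countable sets have countable closure. By (ii), a basis of a given tuple over $G$ has the type of a tuple from $B$. By \ref{ext}, (i) and \ref{preg}(ii), the type of the given tuple is then realised in the countable set $\cl(GB)$. \qed

\medskip

Let $L^\exists$ be the countable language with a predicate for each existential $L$-formula, and let $\tp$ denote the quantifier-free $L^\exists$-type. By \ref{bf}, for finite tuples equality of $\tp$, equality of first-order types and $\equiv$ are the same relation.

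\subsection{Theorem}\label{main}
{\em In the language $L^\exists$, $(\M,\cl)$ is a quasiminimal pregeometry structure in the sense of \cite[Definition 2.1]{B}. That is, $\cl$ is a pregeometry and:
\begin{itemize}
\item[(QM1)] whether $y\in\cl(a)$ depends only on $\tp(ay)$;
\item[(QM2)] $M$ has infinite $\cl$-dimension;
\item[(QM3)] finite sets have countable closure;
\item[(QM4)] if $H,H'$ are enumerated countable submodels with $\tp(H)=\tp(H')$, and $y\notin H$, $y'\notin H'$, then $\tp(Hy)=\tp(H'y')$;
\item[(QM5)] if $H,H'$ are enumerated countable submodels or empty, $b,b'$ are tuples with $\tp(Hb)=\tp(H'b')$, and $z\in\cl(Hb)$, then $\tp(Hbz)=\tp(H'b'z')$ for some $z'\in M$.
\end{itemize}}

\pf The operator $\cl$ is a pregeometry by \ref{preg}(iii). Tuples of the same type have a common witness, hence the same $\dd$, which gives (QM1). Proposition~\ref{key} gives (QM3), and (QM2) follows because $M$ is uncountable. For (QM4), apply \ref{preg}(i) to the tuples from $H$. Finally, (QM5) is contained in \ref{ext}. \qed

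\medskip

Call an $L^\exists$-embedding closed if it commutes with $\cl$. Let $\mathcal K(\M)$ be the least class which contains $\M$ and its submodels and is closed under isomorphisms and unions of chains of closed embeddings. Its members are the directed unions, along closed embeddings, of copies of countable submodels of $\M$, so it is the class associated with $\M$ in \cite{Z}.

\subsection{Theorem}\label{cat}
{\em $\mathcal K(\M)$ is an excellent abstract elementary class. It has members of every infinite cardinality, and exactly one, up to isomorphism, of each uncountable cardinality.}

\pf By \cite[\S2, Theorem 2.3 and Proposition 6.2]{B}, the class generated in this way by any quasiminimal pregeometry structure in a countable language is an excellent abstract elementary class, its members have the countable closure property, and it has exactly one member of each $\cl$-dimension up to isomorphism. This applies by \ref{main}. A member of infinite dimension $\kappa$ has cardinality $\kappa$, and the finite-dimensional members are countable. \qed

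\section{Some remarks}

Neither of the following remarks is used above.

\subsection{The dimension of a projective set}
The formula on which \cite{Z} is based also follows by slicing. Let $F\ne\emptyset$ be the intersection of an $L$-closed set with an $L$-open set (the complement of an $L$-closed one), and let $P=\pr F$. Then
$$\dim P=\max_{a\in P}\dd(a).$$
Indeed, given $a\in P$, take $b$ in a countable slice of $F(a,M)$. The set $T=F\cap\loc(ab)$ is open in $\loc(ab)$ and has a countable fibre over $a$. So $\dd(a)\le\dim T=\dim\pr T\le\dim P$. Conversely, $P$ is covered by the countably many sets $\pr R$, where $R$ is a witness for some $a\in P$. Here $\dim\pr R=\dd(a)$, so (CU) gives the other inequality.

\subsection{Closed sets and definable sets}\label{strict}
In \cite{Z} the terms ``$L$-closed'' and ``$L$-definable'' are used interchangeably for components, and projective types are accordingly identified with existential ones. Definition~\ref{core} follows this usage. One might prefer a weaker reading of \cite[2.1, 2.2]{Z}: $\M$ is analytic $L$-Zariski, $L$ is countable, the $L$-closed points are the tuples from $\M_0\preccurlyeq\M$, and the components of $L$-closed sets are $L$-closed, perhaps by infinitely many formulas.

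Our proof covers this case too, with the same $M_0$ and with projections of loci in the role of existentially definable sets. Loci are still irreducible. Apart from \ref{bf}(a), their first-order definability was used in three places.

First, in \ref{bf} we needed the open set in (WP) to be $L$-open when the data are over $L$. This is part of the definition of an analytic $L$-Zariski structure \cite[1.12]{Z}, which imposes (WP) for $L$ as well as for $L(M)$.

Secondly, we needed countably many loci. An irreducible $L$-closed set $S$, for instance $M^n$, contains only countably many, by induction on $\dim S$. For a locus other than $S$ lies in one of the countably many proper subsets $S\cap\varphi(M)$. By \ref{top}(ii), each of these is covered by countably many components, which are $L$-closed and of smaller dimension, and the locus lies in one of them.

Thirdly, the proof of density needed a tuple from $M_0$ in a nonempty intersection $F$ of an $L$-closed and an $L$-open set. Nonempty $L$-open subsets of $M$ meet $M_0$, because $\M_0\preccurlyeq\M$. So the second paragraph of the proof of \ref{slice} applies to $F$, using (WP) for $L$. A point of the resulting countable slice has a locus of dimension $0$. It is therefore an $L$-closed point, that is, a tuple from $M_0$.

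\end{document}
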